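\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Global action variables for tropical integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Liouville--Arnold theorem for ultra-discrete systems.
Suppose that $n$ convex piecewise linear functions on $\R^{2n}$ are
independent, Poisson commute and define a proper map. Then the generic
isolevel sets are unions of flat tori. The action variables extend to the
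whole phase space, and they identify the space of connected components of all
isolevel sets with the orthant $\R^n_{\ge0}$. In particular, separatrices and
monodromy, which are common in smooth systems, never occur. The proof uses no
Lax matrix and no spectral curve. We deduce that all orbits of a piecewise
linear symplectic map preserving the functions are quasi-periodic, and we
verify the hypotheses for the ultra-discrete periodic Toda lattice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}

Ultra-discretization \cite{TTMS} turns soliton equations into piecewise linear
maps and cellular automata, such as the box and ball system \cite{TS}. With
periodic boundary conditions these systems are found to move linearly on real
tori. Kuniba, Takagi and Takenouchi \cite{KTT} obtained the tori of the
periodic box and ball system from the Bethe ansatz. Inoue and Takenawa
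\cite{IT1} conjectured that the generic isolevel set of the ultra-discrete
periodic Toda lattice (UD-pToda) is the Jacobian \cite{MZ} of a tropical
spectral curve, and proved this in \cite{IT2}. Their method was developed for
other lattices in \cite{II}. Recently George \cite{Ge} tropicalized the inverse
spectral transform of the dimer integrable systems.

In these works the tori come out of an explicit solution of the model. In
classical mechanics they have a general cause, the Liouville--Arnold theorem,
and it is natural to ask for its tropical counterpart. The classical proof is
not available. The Hamiltonian vector fields are discontinuous, so even the
$C^1$ theory of Arnaud and Xue \cite{AX} does not apply, and rough vector fields
whose bracket vanishes almost everywhere need not have commuting flows
\cite{RST}. In fact the theorem is false for general piecewise linear
Hamiltonians (Example \ref{ex:genus}).

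In this paper we show that it is true for \emph{convex} piecewise linear
Hamiltonians, and so for tropical polynomials. We also show that it then holds
in a global form, which fails for smooth convex Hamiltonians
(Example \ref{ex:smooth}): every such system has the same space of actions as
$n$ harmonic oscillators (Theorem \ref{thm:main}).

Global statements of this kind are known for particular smooth systems. Henrici
and Kappeler \cite{HK} constructed global Birkhoff coordinates for the periodic
Toda lattice. Ostrover, Ramos and Sepe \cite{ORS} used the Toda actions to
identify certain Lagrangian products with toric domains. Kenyon and Okounkov
\cite{KO} showed that the areas of the holes of the amoeba map the Harnack
curves with given boundary onto an orthant. For general smooth systems there
are obstructions \cite{Du}.

Our conclusion resembles the theorems of Atiyah, Guillemin--Sternberg and
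Delzant \cite{At,GS,De}, but we assume no torus action. From that theory we
borrow the passage from local to global convexity \cite{CDM,BK}, and the
relation between non-convex moment cones and overtwisted contact structures
\cite{Le}. The gluing of smooth Lagrangian fibrations along a wall was studied
in \cite{CM}.

\subsection{Tropical integrable systems}

Let $V=\R^{2n}$ carry a linear symplectic form $\omega$, and set
$\lambda_x(v)=\frac12\omega(x,v)$. The \emph{action} of a loop is the integral
of $\lambda$ over it. We define $X_f$ by $df=\omega(\cdot,X_f)$ and put
$\{f,g\}=df(X_g)$. We write PL for ``continuous and piecewise affine, with
finitely many pieces''. Slopes may be arbitrary real numbers.

\begin{definition}\label{def:sys}
A \emph{tropical integrable system} is a proper PL map
$F=(F_1,\dots,F_n):V\to\R^n$ such that\\
(a) every $F_i$ is convex;\\
(b) on every open set where $F$ is affine, $dF_1,\dots,dF_n$ are linearly
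independent and $\{F_i,F_j\}=0$ for all $i,j$.
\end{definition}

\begin{theorem}\label{thm:main}
For every tropical integrable system $F$ there is a continuous, proper,
piecewise quadratic map $a=(a_1,\dots,a_n):V\to\R^n$ with the following
properties.\\
{\rm (i)} $a(V)=\R^n_{\ge0}$, and the fibres of $a$ are exactly the connected
components of the isolevel sets of $F$.\\
{\rm (ii)} Every fibre over $\R^n_{>0}$ is a PL Lagrangian $n$-torus, and
$a_1,\dots,a_n$ are the actions of a basis of its first homology. The first
Betti number of an arbitrary fibre is the number of non-zero $a_i$.\\
{\rm (iii)} After removing the preimage under $F$ of finitely many hyperplanes,
$V$ splits into finitely many open sets. On each of them there is a map $\theta$
to $\R^n/\Z^n$ such that $(a,\theta)$ is a piecewise smooth homeomorphism onto
the product of an open set with $\R^n/\Z^n$, and
$\omega=\sum da_i\wedge d\theta_i$. The flows of the $F_i$ are linear in
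$\theta$.
\end{theorem}

\begin{theorem}\label{thm:dyn}
Let $T:V\to V$ be a PL homeomorphism with symplectic linear parts, such that
$F\circ T=F$. Then $T$ permutes $a_1,\dots,a_n$. If $m$ is the order of this
permutation, $T^m$ has the form $(a,\theta)\mapsto(a,\theta+\nu(a))$ on each of
the open sets in {\rm (iii)}. Moreover, for every $x\in V$ there are a
Lipschitz map $\Theta:\R^n/\Z^n\to V$ and $\nu\in\R^n/\Z^n$ with
$T^{mk}(x)=\Theta(k\nu)$ for all $k\in\Z$.
\end{theorem}

Unlike the actions, the angles cannot in general be continued across the
hyperplanes. Already for $n=1$ the speeds on the two sides of a level curve
need not be proportional.

\subsection{Ultra-discrete limit and Poisson bracket}

The commutativity in (b) is inherited from the discrete system. Consider a
bracket $\{x^\alpha,x^\beta\}=P(\alpha,\beta)x^{\alpha+\beta}$ on Laurent
monomials, where $P$ is a skew form.

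\begin{proposition}
Let $f=\sum k_\alpha e^{-A_\alpha/\ve}x^\alpha$ and
$f'=\sum k'_\beta e^{-A'_\beta/\ve}x^\beta$ be Laurent polynomials with
$k_\alpha,k'_\beta\ne0$, which commute for all $\ve>0$. Then
$\min_\alpha[A_\alpha+\la\alpha,X\ra]$ and $\min_\beta[A'_\beta+\la\beta,X\ra]$
commute for the constant bracket $P$ wherever both are affine.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the unique minimizers at some $X$. Among the terms
of the coefficient of $x^{\alpha+\beta}$ in $\{f,f'\}$, the one coming from
$(\alpha,\beta)$ has strictly the smallest value of $A+A'$. Hence
$P(\alpha,\beta)=0$.
\end{proof}

Thus, after a change of sign and restriction to a symplectic leaf, only
independence and properness remain to be checked.

\subsection{Content}

In \S2 we construct the Liouville tori and their actions. In \S3 we study how
the tori degenerate in codimension one and two, and show that there is no
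monodromy. In \S4 we determine the image of the action map and prove the two
theorems. In \S5 we treat the UD-pToda and give two counterexamples.

Besides standard PL and algebraic topology, we use two results. Dehn's lemma
\cite{Pa} says that a simple closed curve in the boundary of a $3$-manifold
which is null-homotopic in the manifold bounds a properly embedded disc.
Bennequin's theorem \cite{Be} says that a smooth Legendrian unknot in the
standard contact $S^3$ has Thurston--Bennequin number at most $-1$.

\section{Generic isolevel sets}

\subsection{The space of isolevel sets}

Take a polyhedral decomposition of $V$ on whose cells $F$ is affine. Take a
hyperplane arrangement in $\R^n$ such that the image of each cell is a union of
cells of the arrangement, and subdivide $V$ by its preimage. Cells are
relatively open. Now $F$ maps each cell of $V$ affinely onto a cell of the
arrangement. If $F$ is positively homogeneous, we take all cells to be cones.

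Cells of $V$ of codimension $0$ and $1$ are called \emph{top cells} and
\emph{facets}. On a top cell $\rho$, the field $X_{F_i}$ is a constant vector
$X_i^\rho$. These $n$ vectors are a basis of the Lagrangian subspace
$\ker dF^\rho$.

Let $B$ be the space of connected components of the isolevel sets. Let
$\pi:V\to B$ be the quotient map, and put $Z_b=\pi^{-1}(b)$. We use the
following standard properties of a proper cellular map.

\smallskip\noindent
(B1) The map $\pi$ is proper, and $B$ is a finite cell complex whose cells are
the images of the cells of $V$. The map induced by $F$ sends each closed cell
of $B$ homeomorphically onto a convex polyhedron in $\R^n$, with which we
identify it. Cells of $B$ of codimension $0$ and $1$ are called \emph{chambers}
and \emph{walls}, and $B_2$ is the union of the other cells. By (b) all fibres
have dimension at most $n$. So the preimage of a cell of codimension $k$ has
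codimension at least $k$.

\smallskip\noindent
(B2) We say that a cell is \emph{at} $b$ if its closure contains $b$. Let $U_b$
be the union of the cells at $b$. The open set $\pi^{-1}(U_b)$ is homotopy
equivalent to $Z_b$. It is connected, so one can pass between any two of its
top cells by crossing facets in it.

\smallskip\noindent
(B3) For a top cell $\rho$ over a chamber $\tau$, the map $\bar\rho\to\bar\tau$
is open and sends tangent cones onto tangent cones. Its fibres vary
continuously.

\smallskip
The \emph{local model} at $z\in V$ is the positively homogeneous map which
agrees with $v\mapsto F(z+v)-F(z)$ near $0$. We denote it by $F$ again. Its
components are convex. If $E$ is the tangent space of the cell containing $z$,
then $F(v+e)=F(v)+F(e)$ for $e\in E$. We write $E^\omega$ for the symplectic
orthogonal of $E$.

\subsection{Liouville tori}

\begin{lemma}\label{lem:chart}
Consider the local model at a point over a chamber. Choose $Y_j\in E$ with
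$F_i(Y_j)=\delta_{ij}$, and put $t_j=\omega(Y_j,\cdot)$. Then
$\Psi=(F,t):V\to\R^{2n}$ is a homeomorphism.
\end{lemma}

\begin{proof}
On each top cone $\rho$ we have $t_j(X_i^\rho)=\delta_{ij}$. Evaluating on the
basis $X_i^\rho,Y_j$ gives
\begin{equation}\label{eq:omega}
\omega=\sum_j dF_j\wedge dt_j-\sum_{i<j}\omega(Y_i,Y_j)\,dF_i\wedge dF_j .
\end{equation}
So the linear pieces of $\Psi$ all have the same non-zero determinant.

Let $k=\dim V/E$. It suffices to show that the induced map
$V/E\to\R^{2n}/\Psi(E)$ is a homeomorphism. This is clear for $k\le1$. For
$k\ge3$ it is a local homeomorphism away from $0$, by induction on $k$. It
therefore induces a covering of the sphere $S^{k-1}$, which must be trivial.
(This reduction is well known, cf.\ \cite{KL}.)

Let $k=2$ and $\Psi(x)=\Psi(y)$. Translating by a combination of the $Y_j$, we
may assume $F(x)=F(y)=0$. Then $x=\sum t_i(x)X_i^\rho$ for any $\rho$ with
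$x\in\bar\rho$. So $\omega(e,x)=\sum t_i(x)F_i(e)$ for $e\in E$, and likewise
for $y$. Hence $x-y\in E^\omega$. If $E^\omega\subset E$, then $x=y$, since
$\Psi$ is injective on cosets of $E$.

Otherwise $V=E\oplus E^\omega$ and $F_i=\ell_i+\varphi_i$, with $\ell_i$ linear
on $E$ and $\varphi_i$ convex on the plane $E^\omega$. The $\ell_i$ are $n$
independent forms on a symplectic space of dimension $2n-2$, so
$\{\ell_i,\ell_j\}\neq0$ for some $i,j$. Then $(\varphi_i,\varphi_j)$ has the
constant non-zero Jacobian $-\{\ell_i,\ell_j\}$. It is therefore a covering of
the plane branched at $0$. The number of sheets is the number of components of
$\{\varphi_i<0\}$, which is one by convexity. As $x$ and $y$ have the same
$E$-component, they have the same values of $\varphi_i$ and $\varphi_j$. So
$x=y$.
\end{proof}

\begin{proposition}\label{prop:tori}
The fibres over a chamber $\tau$ are $n$-tori. Let $N_\tau$ be their first
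homology group. There is a universal covering
$\Phi_\tau:\tau\times\R^n\to\pi^{-1}(\tau)$ with $\pi\Phi_\tau(c,t)=c$, such that
\[
\partial\Phi_\tau/\partial t_i=X_{F_i},\qquad
\Phi_\tau^*\omega=\sum dc_i\wedge dt_i .
\]
The function $t$ is affine on each lift of a cell. The deck transformations are
$(c,t)\mapsto(c,t+\Lambda_\gamma(c))$ for $\gamma\in N_\tau$, and each
$\Lambda_\gamma$ is affine.
\end{proposition}

\begin{proof}
For two charts from Lemma \ref{lem:chart}, the difference $t-t'$ is an affine
function of $F$ on each top cell. Near a given point these affine functions
agree, because the cell containing that point maps onto $\tau$. So translation
in $t$ defines a local action of $\R^n$ on $\pi^{-1}(\tau)$, whose orbits are
open in the fibres. The fibres are compact and connected. Hence the action is
complete and transitive on each fibre, and the stabilizers are lattices.

Choose an affine section $x_0(c)$ lying in one cell, and let $\Phi_\tau(c,t)$
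be the translate of $x_0(c)$ by $t$. On every chart this $t$ differs from the
coordinate of the chart by an affine function of $c$. By \eqref{eq:omega},
$\Phi_\tau^*\omega-\sum dc_i\wedge dt_i$ is a constant form in $dc$. We remove
it by adding a linear function of $c$ to $t$.
\end{proof}

Note that $\Phi_\tau$ is Lipschitz in $t$, uniformly in $c$. Also $X_{F_i}$ has
mean zero on each torus, so $0$ is a convex combination of the slopes of $F_i$.
By convexity,
\begin{equation}\label{eq:below}
\text{every $F_i$ is bounded below.}
\end{equation}

\subsection{Actions}

The cells of a fibre are isotropic. So the action of a loop in the fibre over
$c\in\tau$ depends only on its class $\gamma\in N_\tau$. We denote it by
$a_\gamma(c)$.

The vertices $x_v(c)$ of this fibre are affine in $c$. Let $\xi\in\R^n$, and let
$Y_v$ be the derivative of $x_v$ in the direction $\xi$. Then
$dF^\rho(Y_v)=\xi$ for all top cells $\rho$ adjacent to $v$. Hence for an edge
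$vv'$ we have
\begin{equation}\label{eq:edge}
\la\xi,t(v')-t(v)\ra=\omega(Y_v,x_{v'}-x_v)=\omega(Y_{v'},x_{v'}-x_v).
\end{equation}

Represent $\gamma$ by a loop of edges. Then
$a_\gamma=\frac12\sum\omega(x_v,x_{v'})$ is a polynomial in $c$ of degree at
most two, and \eqref{eq:edge} gives $\nabla a_\gamma=\Lambda_\gamma$. For a
basis $\gamma_i$ of $N_\tau$, define $\theta$ by
$t=\sum\theta_i\Lambda_{\gamma_i}(c)$. The symmetry of the Hessians of the
$a_{\gamma_i}$ yields
\begin{equation}\label{eq:aa}
\omega=\sum da_{\gamma_i}\wedge d\theta_i\quad\text{on }\pi^{-1}(\tau).
\end{equation}
The actions together form a map
$a^\tau:\bar\tau\to\mathrm{Hom}(N_\tau,\R)$.

\begin{lemma}\label{lem:imm}
The map $a^\tau$ is proper, and its restriction to each open face of $\bar\tau$
is an immersion.
\end{lemma}

\begin{proof}
We treat two cases together. In the first, $b$ lies in an open face, $\xi\ne0$
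is tangent to that face, and $y_v=x_v(b)$. In the second, $\xi\ne0$ lies in the
recession cone of $\bar\tau$, and $y_v=Y_v$.

Consider the sum of $\omega(Y_v,y_{v'}-y_v)$ over the edges of a loop $\gamma$.
In the first case it is $\partial_\xi a_\gamma(b)$. In the second it is twice
the value at $\xi$ of the quadratic part of $a_\gamma$. So it suffices to show
that these sums are not all zero. If they are, there is a function $u$ on the
vertices with $\omega(Y_v,y_{v'}-y_v)=u(v')-u(v)$.

Fix $c\in\tau$. An edge vector $x_{v'}-x_v$ is a constant vector times an
affine function which is positive on $\tau$. Therefore
$y_{v'}-y_v=\mu\,(x_{v'}(c)-x_v(c))$ with $\mu\ge0$, and $\mu=0$ implies
$Y_v=Y_{v'}$.

Among the vertices maximizing $u$, choose $v$ maximizing $\omega(Y_v,x_v(c))$.
In the flat torus, $\la\xi,t\ra$ increases strictly along some edge $vv'$. By
\eqref{eq:edge}, $u(v')>u(v)$ if $\mu>0$. If $\mu=0$, then $u(v')=u(v)$ and
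$\omega(Y_{v'},x_{v'}(c))>\omega(Y_v,x_v(c))$. Both are contradictions.
\end{proof}

\section{Degenerate isolevel sets}

We call $b\in B$, and the cell containing it, \emph{thick} if $\dim Z_b=n$ and
\emph{thin} otherwise.

\subsection{Thin fibres}\label{ss:thin}

Let $b$ lie in a cell $e$ of codimension $k$, and let $\dim Z_b=n-d$ with
$d\ge1$. Take $z$ in a cell of $Z_b$ of dimension $n-d$, and pass to the local
model at $z$. Let $K\subset E$ be the tangent space of $Z_b$ at $z$. The cell of
$V$ containing $z$ is maximal among the cells over $e$, so
\begin{equation}\label{eq:max}
F^{-1}(F(E))=E,\qquad F^{-1}(0)=K,\qquad \dim E=2n-k-d .
\end{equation}
Choose a complement $S$ of $K$ in $K^\omega$. It is symplectic of dimension
$2d$. We call its translates \emph{slices}.

\begin{lemma}\label{lem:slice}
Let $\psi_1,\dots,\psi_d$ be generic positive linear combinations of the
$F_i$.\\
{\rm (i)} On each slice they form a tropical integrable system, and $F$ is
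constant on the components of its isolevel sets. Each $\psi_j$ tends to
$+\infty$ at infinity on the slices, locally uniformly.\\
{\rm (ii)} We have $d\le k$. If $d=k$, then $V=E\oplus S$. If $d<k$, there are
slices arbitrarily near $z$ which miss $E$.
\end{lemma}

\begin{proof}
Each $\ker dF^\rho$ is Lagrangian and contains $K$. So it lies in $K^\omega$
and meets $S$ in a Lagrangian subspace of $S$. This subspace is also the kernel
of $d\psi^\rho|_S$. Hence $\psi$ satisfies (a) and (b) on each slice, and $F$ is
locally constant on its isolevel sets.

The set $S\cap\psi^{-1}(0)$ is a cone, hence connected. So it lies in
$S\cap K=0$, and $\psi|_S$ is proper. By \eqref{eq:below} and homogeneity,
$\psi_j\ge0$ on $S$. This holds for all generic choices, so $F_i\ge0$ on $S$ for
all $i$. Thus $\psi_j>0$ on $S\setminus0$, and (i) follows since $\psi_j$ is
Lipschitz. As $\psi_j$ is linear on $E$, we also get $E\cap S=0$. Now (ii)
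follows from \eqref{eq:max}.
\end{proof}

\subsection{Thick fibres}

Let $b\in\bar\tau$. Suppose that $\bar\rho\cap Z_b$ has dimension $n$ for some
top cell $\rho$ over $\tau$. By (B3), the volume of the torus over $c$ in the
coordinates $t$ is bounded below as $c\to b$. So the vectors $\Lambda_\gamma(b)$
form a lattice. We denote the quotient of $\R^n$ by this lattice by
$L_\tau(b)$.

The lifts of the cells are then locally finite near $\{b\}\times\R^n$. Hence
$\Phi_\tau$ is locally Lipschitz there and extends to the boundary, giving a
map $\Phi_\tau:L_\tau(b)\to Z_b$. The torus $L_\tau(b)$ is covered by
\emph{tiles} with disjoint interiors, one for each $\rho$ as above. The tile of
$\rho$ is mapped affinely and bijectively onto $\bar\rho\cap Z_b$, which is the
closure of an $n$-cell of $Z_b$.

\begin{lemma}\label{lem:two}
An $(n-1)$-cell of a fibre is a face of at most two of its $n$-cells.
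\end{lemma}

\begin{proof}
Take the local model at a point of the cell, and let $K$ be the tangent space
of that cell of the fibre. Then $F$ is $K$-invariant and
$F^{-1}(0)\subset K^\omega$. On the plane $K^\omega/K$ each $dF^\rho$ has rank
one. So a generic positive combination $\psi$ of the $F_i$ is a convex
homogeneous function on this plane which is not constant on any open set. Its
zeros lie on the boundary of the convex cone $\{\psi\le0\}$, hence on at most
two rays. Distinct $n$-cells give distinct rays of zeros.
\end{proof}

\subsection{The case of codimension one}

For a wall $w$, let $f$ be a non-zero linear form on $\R^n$ which is constant
on $w$. We also regard its vector of coefficients as a vector in $t$-space. It
is the direction of the flow of $f\circ F$.

\begin{proposition}\label{prop:wall}
Each wall $w$ is of one of the following types.\\
{\rm (i)} \emph{Regular.} It is thick and has two adjacent chambers
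$\tau,\tau'$. For $b\in w$ there is a PL homeomorphism
$\iota_w:L_\tau(b)\to L_{\tau'}(b)$ commuting with the maps to $Z_b$. If we
identify $N_\tau$ with $N_{\tau'}$ by $\iota_w$, then $a^\tau$ and $a^{\tau'}$
glue to a local homeomorphism near $w$.\\
{\rm (ii)} \emph{Fold.} It is thick and has one adjacent chamber $\tau$. For
$b\in w$ there is a PL involution $\iota_w$ of $L_\tau(b)$ commuting with the
map to $Z_b$. It acts on $N_\tau$ by a reflection $s_w$.\\
{\rm (iii)} \emph{Thin.} It has one adjacent chamber $\tau$.

In cases {\rm (ii)} and {\rm (iii)} there is a primitive $\gamma_w\in N_\tau$
such that $a_{\gamma_w}=0$ on $w$, and near $w$ the map $a^\tau$ is a local
homeomorphism to the half-space $\{a_{\gamma_w}\ge0\}$. In case {\rm (ii)},
$s_w\gamma_w=-\gamma_w$. In case {\rm (iii)}, $\pm\gamma_w$ is the class of a
small loop around any cell of codimension two over $w$.
\end{proposition}

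Walls of types (ii) and (iii) are called \emph{boundary walls}.

\begin{proof}
\emph{Thin walls.} No facet lies over $w$, so by (B2) there is one adjacent
chamber. In \S\ref{ss:thin} we have $d=k=1$. Since $E+K^\omega=V$, we may take
$S=E^\omega$. The function $f\circ F$ is $E$-invariant and vanishes only on $E$,
and we choose its sign to be positive. The orbits of its flow near $z$ are its
level curves in the slices. They are homothetic closed polygons around $E$.

A simple closed orbit of a linear flow has a primitive class, which up to sign
depends only on the direction of the flow. Call it $\gamma_w$. Then
$a_{\gamma_w}=\kappa\,(f-f(w))^2$ with $\kappa>0$. By Lemma \ref{lem:imm}, $f$
and $n-1$ further actions are local coordinates at $b\in w$. This proves the
assertions in case (iii).

\emph{Thick walls.} Let $b\in w$. By (B2), each chamber at $w$ has a top cell
with a facet over $w$. So all the tori $L_\tau(b)$ are defined. Let $L$ be their
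disjoint union. Each $n$-cell of $Z_b$ lies in a facet of $V$, so it is covered
by exactly two tiles of $L$. Let $\iota_w$ exchange them.

We check that this is consistent where tiles meet. Let $x$ lie in an
$(n-1)$-cell of $Z_b$. By Lemma \ref{lem:two}, either two or four tiles have a
point over $x$. Each point of $L$ over $x$ lies in exactly two tiles. So
adjacency and $\iota_w$ are two fixed-point-free involutions of a set of two or
four elements, and any two such involutions commute. Thus $\iota_w$ is
consistent along the $(n-1)$-faces of the tiles. The tiles containing a given
point of $L$ are connected through such faces, so it is consistent everywhere.

Hence $\iota_w$ is a PL involution of $L$, and it depends piecewise affinely on
$b$. It sends $L_\tau(b)$ onto a single torus $L_{\tau'}(b)$. By (B2) there are
no chambers at $w$ other than $\tau$ and $\tau'$.

Let $\rho,\rho'$ be the top cells on the two sides of a facet over $w$. The form
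$d(f\circ F)^\rho$ is conormal to the facet. So
$d(f\circ F)^{\rho'}=\kappa\,d(f\circ F)^\rho$, and each
$dF_i^{\rho'}-dF_i^\rho$ is a multiple of $d(f\circ F)^\rho$. Here $\kappa>0$ if
$\tau$ and $\tau'$ lie on opposite sides of $w$ in $\R^n$, and $\kappa<0$
otherwise. In the coordinates $t$ this means
\begin{equation}\label{eq:diota}
d\iota_w(f)=\kappa^{-1}f,\qquad d\iota_w\equiv\mathrm{id}\pmod{\R f}.
\end{equation}
So the degree of $\iota_w$ is the sign of $\kappa$.

Since $\iota_w$ commutes with the maps to $Z_b$, it preserves actions on $w$.
Suppose $\tau\ne\tau'$. The Jacobians of $a^\tau$ and $a^{\tau'}$ at $b$ are
the determinants of the period lattices. They are non-zero, and they have the
same sign exactly when $\kappa>0$. In either case the two chambers are mapped
to opposite sides of the image of $w$. This proves (i).

Suppose $\tau=\tau'$. By \eqref{eq:diota} the involution $s_w$ is a reflection
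with $(-1)$-eigenspace $\R f$. Let $\gamma_w$ be a primitive vector in this
eigenspace. Then $a_{\gamma_w}=-a_{\gamma_w}$ on $w$. As $da^\tau(b)$ is
invertible, (ii) follows after choosing the sign of $\gamma_w$.
\end{proof}

\subsection{Absence of monodromy}

Let $b$ be any thick point. Suppose that a top cell $\rho$ over $\tau$ gives a
tile at $b$. Then $\rho$ has a facet over each wall of $\tau$ at $b$, and the
top cell on the other side also gives a tile at $b$. So by (B2) all walls at $b$
are thick, and $L_\tau(b)$ is defined for all chambers at $b$. The maps
$\iota_w$ extend to $b$ by continuity.

These maps and their inverses generate a groupoid $\mathcal G_b$ of
homeomorphisms between the tori $L_\tau(b)$. Its elements send tiles to tiles
and commute with the maps to $Z_b$. An element which fixes one tile fixes its
neighbours, so it is the identity. Hence the group $W_b$ of elements mapping a
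given $L_\tau(b)$ to itself is finite. Moreover
\begin{equation}\label{eq:quot}
Z_b=L_\tau(b)/W_b .
\end{equation}
Indeed, let $x\in Z_b$. Each top cell with $x$ in its closure determines a point
over $x$ in one of the tori, and all points over $x$ arise in this way. Any two
such cells are connected through facets with $x$ in their closure. On crossing
a facet over a chamber the point does not change. On crossing a facet over $w$
it changes by $\iota_w^{\pm1}$.

For $g:L_\tau(b)\to L_{\tau'}(b)$ in $\mathcal G_b$, let
$D_g\subset H^1(L_\tau(b);\R)$ be the set of classes of the forms
$g^*\la\xi',dt\ra$, where $\xi'$ lies in the open tangent cone of $\tau'$ at
$b$. In other words, $D_g$ is the image of this cone under
$g^*\circ da^{\tau'}(b)$.

\begin{lemma}\label{lem:disj}
For distinct $g$ with the same source, the cones $D_g$ are disjoint. In
particular $W_b$ acts faithfully on $N_\tau$.
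\end{lemma}

\begin{proof}
It suffices to show that $D_g\cap D_{\mathrm{id}}\neq\emptyset$ implies
$g=\mathrm{id}$. Suppose that $\alpha'=g^*\la\xi',dt\ra$ is cohomologous to
$\la\xi,dt\ra$.

Let $g$ send the tile of $\rho$ to the tile of $\rho'$. Both cover the same
$n$-cell of $Z_b$. The local model at a point of this cell is invariant under a
Lagrangian subspace. So there are linear Darboux coordinates $(q,p)$ in which
it is a function $F(p)$. Let $F^\rho$ be its linear piece on $\rho$. By (B3)
there are $p$ in the open cone $\rho$ and $p'$ in the open cone $\rho'$ with
$F(p)=\xi$ and $F(p')=\xi'$.

On the tile of $\rho$ we have $dq=\sum\nabla F^\rho_i\,dt_i$, and similarly for
$\rho'$. Since $g$ preserves $q$, we get $\alpha'=\la p',dq\ra$. By convexity,
\begin{equation}\label{eq:key}
\alpha'(\partial/\partial t_i)=F_i^\rho(p')\le F_i(p')=\xi'_i .
\end{equation}
The mean of the left side over $L_\tau(b)$ is $\xi_i$. So $\xi_i\le\xi_i'$, and
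by symmetry $\xi=\xi'$. Then \eqref{eq:key} is an equality on every tile, which
gives $F^\rho(p')=\xi=F^\rho(p)$. Hence $p'=p$ and $\rho'=\rho$, and $g$ is the
identity.
\end{proof}

The identifications across regular walls make the groups $N_\tau$ into a local
system on $B\setminus B_2$. Let $e$ be a cell of codimension two. Each chamber
at $e$ has two walls at $e$. By Proposition \ref{prop:wall} and (B2), the
chambers at $e$ are joined by regular walls either into a \emph{cycle}, or into
a \emph{chain} with a boundary wall at each end.

\begin{proposition}
This local system is trivial.
\end{proposition}

\begin{proof}
The fibres of $\pi$ are connected, so we may pull the system back to
$V\setminus\pi^{-1}(B_2)$. The fundamental group of this set is normally
generated by small loops around the cells $\sigma$ of codimension two over
$B_2$. Such a $\sigma$ lies over a thick cell $e$ of codimension two.

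If the chambers at $e$ form a chain, the system is trivial near $e$. If they
form a cycle, the monodromy is induced by the composite of the maps
$\iota_w^{\pm1}$ at the successive facets around $\sigma$. This composite fixes
a tile, so it is the identity.
\end{proof}

We now write $N$ for all the $N_\tau$, and put $N^*=\mathrm{Hom}(N,\R)$. By (B2)
the maps $a^\tau$ glue to a continuous map $a:B\to N^*$. By Lemma
\ref{lem:imm} it is proper, and its fibres are finite, being discrete and
semialgebraic on each cell.

Call $b$ \emph{regular} if it is thick and there is no boundary wall at $b$.
Then $W_b$ acts trivially on $N$. So $W_b=1$, and $Z_b$ is a torus by
\eqref{eq:quot}. The regular points form an open set, over which the sheaves
$R^q\pi_*\Z$ are constant. In particular the following holds.

\smallskip\noindent
(R) If $b$ is regular, a loop with non-zero action in a nearby fibre has
infinite order in $H_1(\pi^{-1}(U_b);\Z)$.

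\smallskip\noindent
On the other hand, let $b$ lie in a boundary wall $w$. In the nearby tori
$\gamma_w$ has positive action, while $2\gamma_w$ bounds in an arbitrarily
small neighbourhood of $Z_b$ if the torus is close enough.

\subsection{The case of codimension two}

\begin{lemma}\label{lem:R4}
If $n=2$ and $F$ is positively homogeneous, there is $\gamma\in N$ such that
$a_\gamma>0$ at all regular points.
\end{lemma}

\begin{proof}
By \eqref{eq:below}, $\Sigma=\{F_1+F_2=1\}$ is a convex polyhedral $3$-sphere
around $0$. By Proposition \ref{prop:wall}, $\pi(\Sigma)$ is a compact connected
$1$-manifold. It is not a circle, since $\Sigma$ is simply connected and the
fibres are connected. Identify it with $[0,1]$. The interior points are regular
and the ends lie in boundary walls. Let $w$ be the wall at $0$, and put
$\gamma=\gamma_w$.

First we show that $\gamma$ is null-homotopic in $M_s=\pi^{-1}[0,s]$. This is
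clear if $w$ is thin. If $w$ is a fold, $\iota_w$ has a fixed point, since
otherwise \eqref{eq:quot} would be a Klein bottle embedded in $\Sigma$. By
\eqref{eq:diota}, $\iota_w$ then preserves and reverses every straight circle
of class $\gamma$. So these circles map to the fibre through arcs.

We have $a_\gamma(s)>0$ for small $s>0$. Suppose $a_\gamma(s)=0$ for some
$s\in(0,1)$. Give the torus $Z_s=\partial M_s$ the flat coordinates $t$ coming
from a chamber at $s$. Euler's identity gives $\lambda(X_{F_i})=F_i/2$, so
$\lambda=\frac12\sum F_i\,dt_i$ on $Z_s$. Thus a straight circle $\Gamma$ of
class $\gamma$ is a Legendrian polygon. Let $\Gamma_\delta$ be its translate by
the small time $(\delta,\delta)$. By Dehn's lemma, $\Gamma$ bounds a properly
embedded disc in $M_s$. So $\Gamma$ is unknotted and
$\mathrm{lk}(\Gamma,\Gamma_\delta)=0$.

It remains to compare this linking number with a Thurston--Bennequin number.
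Project radially to the unit sphere of a complex structure $J$ compatible with
$\omega$. This preserves $\ker\lambda$. For a Legendrian curve with a
bi-Lipschitz parametrization $x(u)$ we have
\begin{equation}\label{eq:leg}
|\omega(x(u),x(v))|=\Bigl|\int_u^v\omega(x(u)-x(r),\dot x(r))\,dr\Bigr|
\le C|x(u)-x(v)|^2 .
\end{equation}
The point $y$ of $\Gamma_\delta$ corresponding to $x\in\Gamma$ satisfies
$|y-x|\le C'\delta$ and $\omega(x,y)\ge\delta/C'$, because
$\lambda(X_{F_1}+X_{F_2})=\frac12$ on $\Sigma$. Estimates of the same form hold
for $y=e^{\delta J}x$, and on the short arc between these two points. By
\eqref{eq:leg} such points are not on $\Gamma$ when $\delta$ is small. Hence
$\mathrm{lk}(\Gamma,e^{\delta J}\Gamma)=0$.

Near a corner, in a suitable Darboux chart, $\Gamma$ is the $1$-jet of a
$C^{1,1}$ function. Smooth these functions, keeping the second derivatives
bounded. We obtain smooth Legendrian unknots $\Gamma_j$, which converge
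uniformly to $\Gamma$ and satisfy \eqref{eq:leg} with a common constant. So
there is $\delta_0>0$, independent of $j$, such that $e^{\delta J}\Gamma_j$
misses $\Gamma_j$ for $0<\delta\le\delta_0$. As $e^{\delta J}$ is the Reeb flow,
the Thurston--Bennequin number of $\Gamma_j$ is
$\mathrm{lk}(\Gamma_j,e^{\delta_0J}\Gamma_j)$. This is $0$ for large $j$, which
contradicts Bennequin's theorem.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $b$ be thin, and use the notation of \S\ref{ss:thin}.\\
{\rm (i)} Let $d=1$. If $x$ is near $z$ and minimizes $\psi_1$ on its slice,
then $\pi(x)$ is not regular.\\
{\rm (ii)} Let $k=2$. Then there is $\gamma\in N\setminus0$ with $a_\gamma(b)=0$
and $a_\gamma\ge0$ near $b$.
\end{lemma}

\begin{proof}
(i) The minimum set in the slice is convex and lies in $Z_{\pi(x)}$. The
slightly higher level curves are convex polygons. Each lies in a fibre, has
non-zero action, and is contractible in a small neighbourhood of the minimum
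set. So (R) fails at $\pi(x)$.

(ii) To each $x$ near $z$ with $\pi(x)$ regular we attach a class
$\gamma(x)\in N$. If $d=1$, it is the class of the positively oriented level
curve through $x$ in its slice. This is a convex polygon by (i).

If $d=2$, then $V=E\oplus S$, so up to additive constants all slices carry the
same homogeneous system on $\R^4$. The point $x$ is not the origin of its
slice, since $x\notin E$. It does not lie over a boundary wall of the slice
system, by (R) and the remark after it. So it lies in a regular fibre of the
slice system. We let $\gamma(x)$ be the image in $N$ of the class from Lemma
\ref{lem:R4}.

In both cases $\gamma(x)$ is locally constant. Its action is positive and tends
to $0$ as $x\to z$. Take a top cell $\rho$ adjacent to $z$, lying over $\tau$,
and let $\gamma$ be the value of $\gamma(x)$ on $\rho$ near $z$. By (B3),
$a_\gamma\ge0$ near $b$ in $\bar\tau$, and $a_\gamma(b)=0$.

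Let $w$ be a regular wall at $b$, between $\tau$ and $\tau'$. Choose
$x\in\bar\rho$ over $w$ and near $z$. By \eqref{eq:quot}, $x$ is also in the
closure of a top cell over $\tau'$. This cell is adjacent to $z$ and gives the
same $\gamma$. Continuing in this way we reach all chambers at $b$.
\end{proof}

\section{The action map}

\subsection{Convexity}

\begin{proposition}\label{prop:convex}
The map $a$ is a homeomorphism of $B$ onto the cone
\[
\Delta=\{\alpha\in N^*\mid \alpha(\gamma_w)\ge0
\text{ for all boundary walls }w\},
\]
and $\partial\Delta$ is the image of the union of the closed boundary walls.
\end{proposition}

\begin{proof}
For $n=1$ this is immediate from Proposition \ref{prop:wall} and properness.
Let $n\ge2$. Call an affine plane $P\subset N^*$ \emph{generic} if it is
transverse to the restriction of $a$ to every cell. Then
$P'=a^{-1}(P)\setminus B_2$ is a surface with straight boundary, immersed in
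$P$. The set $a^{-1}(P)\cap B_2$ is finite and lies in cells of codimension two.

Near a point $b$ of this finite set, $P'$ consists of finitely many pieces.
Each piece is either a covering of a punctured disc about $a(b)$, or a sector
bounded by two radii. We claim that the coverings have degree one and the
sectors have angle at most $\pi$. If $b$ is thin, this follows from Lemma
\ref{lem:corner}(ii).

If $b$ is thick, the angles are measured by the wedges $D_g$ of the successive
chambers at $b$. For a cycle these wedges are disjoint by Lemma
\ref{lem:disj}, so the degree is one. For a chain, they are laid side by side,
starting from one half of the mirror of $s_w$, where $w$ is an end of the
chain. If they passed the other half of the mirror, they would overlap their
images $D_{g\iota_w}$ under $s_w$. This contradicts Lemma \ref{lem:disj}, and
the claim is proved.

Complete $P'$ by adding one centre to each piece. The completed surface maps
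properly to $P$, and locally homeomorphically onto convex sets. Two points in
one of its components are therefore joined by a shortest path for the pulled
back metric. This path is locally straight, so it maps bijectively onto a
segment. We call such a path a \emph{lifted segment}.

The union $B^\circ$ of the chambers and regular walls is connected and dense,
and $a$ is a local homeomorphism on it. Join two of its points by a sequence of
short lifted segments, with vertices $b_0,\dots,b_l$. After a small
perturbation of all vertices, the planes through $a(b_0),a(b_j),a(b_{j+1})$ are
generic, and the segments $[a(b_0),a(b_j)]$ miss $a(B_2)$. By the previous
paragraph and induction on $j$, the points $b_0$ and $b_j$ are joined by a
lifted segment in $B\setminus B_2$.

So a dense set of pairs of points of $B$ are joined by lifted segments. Hence
the closed set $a(B)$ is convex. Suppose $a(b)=a(b')$ with $b\ne b'$. As $a$ is
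proper with finite fibres, neighbourhoods of $b$ and $b'$ lie in different
components of the preimage of a small ball. But a lifted segment joins them
inside this preimage. So $a$ is injective, and it is a homeomorphism onto
$a(B)$. Finally, $a(B_2)$ has dimension at most $n-2$. So the images of the
boundary walls are dense in the boundary of $a(B)$, which gives $a(B)=\Delta$.
\end{proof}

From now on we identify $B$ with $\Delta$. Let $\Delta_1,\dots,\Delta_r$ be its
faces of codimension one, which we call \emph{sides}. Let
$\gamma_1,\dots,\gamma_r\in N$ be their primitive inward normals. These are the
distinct vectors among the $\gamma_w$.

\subsection{Topology of the fibres}

Cohomology has real coefficients in this subsection. Put
$\mathcal F=R^1\pi_*\R$. Restriction to tori over chambers gives a map from
$\mathcal F$ to the constant sheaf $N^*$. For open $U\subset B$ the Leray
spectral sequence gives an exact sequence
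\begin{equation}\label{eq:leray}
0\to H^1(U)\to H^1(\pi^{-1}U)\to H^0(U;\mathcal F)\to H^2(U).
\end{equation}

Let $b$ lie in a thin cell $e$ of codimension $k\ge2$, and put
$U_b^*=U_b\setminus e$. Then $\pi^{-1}(e)$ has codimension at least three, so
\begin{equation}\label{eq:punct}
H^1(Z_b)=H^1(\pi^{-1}U_b)=H^1(\pi^{-1}U_b^*).
\end{equation}
Since $B$ is a manifold with boundary, $U_b^*$ has the homology of $S^{k-1}$ if
$b$ is an interior point, and is acyclic otherwise.

\begin{proposition}\label{prop:fibres}
{\rm (i)} Every interior point of $\Delta$ is regular.\\
{\rm (ii)} For every $b$, restriction identifies $H^1(Z_b)$ with the
annihilator in $N^*$ of $\{\gamma_j\mid b\in\Delta_j\}$.\\
{\rm (iii)} If $b$ is thick, the $\gamma_j$ with $b\in\Delta_j$ are linearly
independent.
\end{proposition}

\begin{proof}
(i) We must show that interior points are thick. Otherwise take a thin interior
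point $b$, in a cell $e$ of the least possible codimension $k$. Then $k\ge2$ and
all points of $U_b^*$ are regular. By \eqref{eq:leray} and \eqref{eq:punct}, the
image of $H^1(\pi^{-1}U_b)$ in $N^*$ has codimension at most one.

The system on $S$ has $d$-dimensional tori arbitrarily near $z$. The actions of
their basic cycles are independent functions, so these cycles are independent
in $N$. They are contractible near $z$, so the image above annihilates them.
Hence $d=1<k$. By Lemma \ref{lem:slice}(ii) and Lemma \ref{lem:corner}(i), there
is a non-regular point in $U_b^*$. This is a contradiction.

(ii) If $b$ is thick, \eqref{eq:quot} shows that $H^1(Z_b)$ is the space of
$W_b$-invariants in $N^*$. The group $W_b$ acts on $N$ as the group generated by
the $s_w$ for the folds at $b$, which gives the claim.

If $b$ lies in a thin wall $w$, the first homology of $\pi^{-1}U_b$ is the
quotient of $N$ by the small loops around the cells of codimension two over
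$w$. So it is $N/\Z\gamma_w$.

For the other thin cells we use induction on $k$. By (i) they lie in
$\partial\Delta$. So \eqref{eq:leray} and \eqref{eq:punct} give
$H^1(Z_b)=H^0(U_b^*;\mathcal F)$. The sides meeting $U_b^*$ are those containing
$b$, and the claim follows.

(iii) By Lemma \ref{lem:disj}, the translates of the tangent cone of $\Delta$
at $b$ under the finite reflection group $W_b$ have disjoint interiors. So the
interior of this cone meets no mirror. It is also bounded by mirrors. Hence it
is a Weyl chamber, and its normals are independent.
\end{proof}

\subsection{The cone is an orthant}

\begin{lemma}\label{lem:indep}
The vectors $\gamma_1,\dots,\gamma_r$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\Delta'$ be the open set of points $b$ for which the $\gamma_j$ with
$b\in\Delta_j$ are independent. It contains the interior of $\Delta$, so it is
contractible. Its complement has codimension at least three, and is thin by
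Proposition \ref{prop:fibres}(iii). So the complement of $\pi^{-1}\Delta'$ in
$V$ has codimension at least four, and $H^2(\pi^{-1}\Delta')=0$. As
$H^3(\Delta')=0$, the Leray spectral sequence gives
$H^1(\Delta';\mathcal F)=0$.

By Proposition \ref{prop:fibres}(ii), we have on $\Delta'$ an exact sequence of
sheaves
\[
0\to\mathcal F\to N^*\to\bigoplus_{j=1}^r\R_{\Delta_j\cap\Delta'}\to0 .
\]
Hence the map $N^*\to\R^r$ given by evaluation on the $\gamma_j$ is onto.
\end{proof}

\begin{lemma}\label{lem:lift}
For every fold $w$, the involution $\iota_w$ has a lift $\tilde\iota_w$ to
$\R^n$ of order two. Any such lift satisfies $\tilde\iota_w(t)-t\in\R f$.
\end{lemma}

\begin{proof}
By \eqref{eq:diota}, $\tilde\iota_w(t)-t$ is constant modulo $\R f$, and this
constant vanishes if $\tilde\iota_w^2=1$.

Call a fold \emph{bad} if it has no lift of order two. The square of a lift is
a deck transformation, so this does not depend on the thick point $b\in\bar w$.
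If $w$ is bad, $\iota_w$ has no fixed point. We claim that each cell $\sigma$ of
codimension two in $V$ is a face of an even number of facets over bad folds.

Let $\sigma$ lie over a bad fold $w$. The number is at most two by Lemma
\ref{lem:two}. If it were one, the two tiles over the corresponding $n$-cell
would be adjacent, and $\iota_w$ would have a fixed point.

Let $\sigma$ lie over a cell of codimension two, containing $b$, whose chambers
form a chain. Identify the tori $L_\tau(b)$ across the regular walls, and let
$\iota_1,\iota_2$ be the involutions at the two ends. A small loop around
$\sigma$ runs back and forth along the chain, and meets each end $j$ times, say.
Then $(\iota_1\iota_2)^j$ fixes a tile, so
\begin{equation}\label{eq:dihedral}
(\iota_1\iota_2)^j=1 .
\end{equation}
If $j$ is even, the claim is clear. If $j$ is odd, $\iota_1$ and $\iota_2$ are
conjugate, so both ends are bad or neither is. This proves the claim.

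Thus the facets over bad folds form a locally finite cycle modulo $2$ in $V$.
Every generic loop crosses it an even number of times. But both sides of such a
facet lie in the connected set $\pi^{-1}(\tau)$, so some loop would cross it
exactly once. Hence there are no bad folds.
\end{proof}

\begin{lemma}\label{lem:span}
The vectors $\gamma_1,\dots,\gamma_r$ generate $N$.
\end{lemma}

\begin{proof}
Let $N_0$ be the subgroup they generate, and put $Q=N/N_0$. Let $V^\circ$ be the
preimage of the interior of $\Delta$. By Proposition \ref{prop:fibres}(i) and
the Leray spectral sequence, $H_1(V^\circ;\Z)=N$. So $V^\circ$ has a connected
covering with group $Q$. Over a chamber it is $(\tau\times\R^n)/N_0$.

We extend this covering over each fold $w$ of $\tau$. Take
$((\tau\cup w)\times\R^n)/N_0$, and identify points over $w$ by
$\tilde\iota_w$. This identification commutes with $Q$, since
$s_w\gamma-\gamma\in\Z\gamma_w$ for $\gamma\in N$. The group $Q$ still acts
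freely, by Lemma \ref{lem:lift} and because $\gamma_w$ is primitive. By
\eqref{eq:quot} we obtain a connected $Q$-covering of the complement in $V$ of
a closed polyhedron of codimension at least two.

We compute its monodromy around the missing cells of codimension two. Around a
cell over a thin wall $w$ it is $\pm\gamma_w\in N_0$. The other cells are those
considered in \eqref{eq:dihedral}. There the gluings at regular walls cancel,
and the monodromy is the deck transformation
$\gamma=(\tilde\iota_1\tilde\iota_2)^j$, where both lifts have order two.
Conjugation by $\tilde\iota_1$ inverts this element. So $s_w\gamma=-\gamma$ for
the fold $w$ at the first end, and $\gamma\in\Z\gamma_w\subset N_0$.

All these monodromies vanish in $Q$. As $V$ is simply connected, the covering
is trivial. It is also connected, so $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:indep} and \ref{lem:span}, $r=n$ and the $\gamma_j$ are a
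basis of $N$. Put $a_j=a_{\gamma_j}\circ\pi$. Then $\Delta=\R^n_{\ge0}$, and (i)
is Proposition \ref{prop:convex}. Part (ii) follows from Proposition
\ref{prop:fibres}. Part (iii) follows from Proposition \ref{prop:tori} and
\eqref{eq:aa}.
\end{proof}

\subsection{Time evolution}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
The map $T$ induces a homeomorphism of $B=\Delta$. So it preserves $V^\circ$ and
acts on $H_1(V^\circ;\Z)=N$. By Stokes' theorem it preserves the actions of PL
loops. Hence the induced map of $\Delta$ is linear and integral, with integral
inverse. Such an automorphism of the orthant permutes the coordinates.

So $T^m$ preserves every fibre. It also preserves the fields $X_{F_i}$ wherever
the derivatives exist. Hence it is a translation in $t$ on the generic fibre
over a chamber, and by continuity on all fibres over the chamber.

Finally let $x\in V$, and choose points $x_j\to x$ over chambers. Let
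$\Theta_j(\theta)$ be the translate of $x_j$ by the angle $\theta$. Then
$T^{mk}(x_j)=\Theta_j(k\nu_j)$ for some $\nu_j\in\R^n/\Z^n$. The periods
$\Lambda_{\gamma_i}$ are bounded along the sequence, so the maps $\Theta_j$ are
uniformly Lipschitz. Pass to a subsequence along which $\Theta_j$ converges
uniformly and $\nu_j$ converges. The limits are the required $\Theta$ and $\nu$.
\end{proof}

\section{The UD-pToda and two counterexamples}

\subsection{Ultra-discrete periodic Toda lattice}

Write the variables $(Q_1,W_1,\dots,Q_{g+1},W_{g+1})$ of \cite{IT1} as
$(u_1,\dots,u_{2g+2})$, and regard them as weights on the edges of a cycle of
length $2g+2$. A matching is a set $M$ of pairwise disjoint edges. We put
$u_M=\sum_{j\in M}u_j$. The conserved quantities $C_1,\dots,C_g$ of \cite{IT1}
are
\[
C_{g+1-k}=\min\{u_M\mid M\text{ is a matching with $k$ edges}\},
\qquad k=1,\dots,g .
\]
We use the constant bracket with $\{u_j,u_{j+1}\}=1$ (indices cyclic), in which
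non-adjacent variables commute. Its symplectic leaves are the affine spaces of
dimension $2g$ on which $\sum Q_i$ and $\sum W_i$ are constant. The remaining
conserved quantities $C_0$ and $C_{-1}$ are constant on each leaf.

\begin{proposition}
On every leaf, $(-C_1,\dots,-C_g)$ is a tropical integrable system.
\end{proposition}

\begin{proof}
Convexity is clear. Properness holds because $C_g=\min u_j$ and $\sum u_j$ is
fixed. Each affine piece on a leaf is the restriction of an affine piece on
$\R^{2g+2}$. So we may check (b) for generic weights, for which the minimizing
matchings $M_1,\dots,M_g$ are unique.

The symmetric difference of $M_k$ and $M_{k+1}$ has a component which is a path
with one more edge from $M_{k+1}$ than from $M_k$. Exchanging the edges along
this path gives matchings of sizes $k+1$ and $k$ with the same total weight. By
uniqueness they are $M_{k+1}$ and $M_k$. Hence the sets $A_k$ of vertices covered
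by $M_k$ increase strictly with $k$.

Let $j\in M_k$ and $k\le l$. Both ends of the edge $j$ are covered by $M_l$. So
$M_l$ contains both or neither of the edges $j\pm1$, and $\{u_j,u_{M_l}\}=0$.
This proves commutativity.

Suppose that $\sum c_ku_{M_k}$ is a combination of $\sum Q_i$ and $\sum W_i$.
Adding the coefficients of the two edges at each vertex shows that
$\sum c_k1_{A_k}$ is a constant function. It vanishes at a vertex outside $A_g$.
As the $A_k$ increase strictly, all $c_k$ are zero.
\end{proof}

So on every leaf the components of all isolevel sets of the UD-pToda are
parametrized by their actions, which fill $\R^g_{\ge0}$. This includes the
levels where the tropical spectral curve is singular.

For example let $g=1$, with $C_0=Q_1+Q_2<W_1+W_2$. In the coordinates
$(Q_1,W_1)$ the isolevel set is the boundary of a rectangle, and
\[
a_1=(C_0-2C_1)(C_{-1}-C_0-2C_1).
\]
At $C_1=0$ the period $-\partial a_1/\partial C_1$ equals $2C_{-1}$. This is the
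length of the tropical Jacobian in \cite{IT1}.

\subsection{Non-convex and smooth Hamiltonians}

\begin{example}\label{ex:genus}
Without convexity the generic isolevel sets need not be tori. Let
$\varphi:\R^2\to\R^2$ be the homogeneous PL map which sends the eight vectors
$(1,0),(1,1),(0,1),(-1,1),\dots$ in cyclic order to
$(1,0),(0,1),(-1,0),(0,-1),\dots$. It is an area preserving double covering
branched at $0$.

On $\R^2\times\R^2$ take $G(z_1,z_2)=(\|z_1\|_1,\|z_2\|_1)$. Use the Darboux
coordinates $x=(z_1+z_2)/\sqrt2$ and $y=(z_2-z_1-(1,0))/\sqrt2$, and put
$F(x,y)=G(x,\varphi(y))$. Then $F$ is proper and PL, and satisfies (b). For an
open set of values, the tori of $G$ meet the plane $y=0$ transversally in two
points. The corresponding isolevel sets of $F$ are surfaces of genus two.
\end{example}

\begin{example}\label{ex:smooth}
Theorem \ref{thm:main} fails for smooth convex Hamiltonians. On $\mathbb C^2$
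take
\[
F_1=|z_1|^2+|z_2|^2,\qquad
F_2=(|z_1|^2-|z_2|^2)^2+8(\mathrm{Re}\,z_1\bar z_2)^2+\kappa F_1^2 .
\]
These functions commute, and both are convex for large $\kappa$. Reduction by
the flow of $F_1$ gives the Euler top. Its separatrices make the space of
components of the isolevel sets branch, so this space is not an orthant. In the
PL case such branching is excluded by Lemma \ref{lem:two}.
\end{example}

\end{document}
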